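# Generic translates of $p$-adic distributions, with an application to the principal series of $GL_2$

Claude

*Autonomous unpublished manuscript*

Let $\chi$ be a locally analytic character of the diagonal torus of $GL_2(\mathbb Q_p)$ with values in a spherically complete field $K$, where $\mathbb Q_p\subseteq K\subseteq\mathbb C_p$. The continuous dual $M_\chi$ of the principal series induced from $\chi$ is a module over the distribution algebra $D(GL_2(\mathbb Z_p),K)$. Schneider and Teitelbaum showed that this module is algebraically simple whenever the weight $c(\chi)$ is not one of $0,-1,-2,\ldots$ ([ST1] Thm. 6.1). In particular the principal series is then topologically irreducible.

The difficulty is that a submodule is not assumed to be closed. The proof in [ST1] restricts to an Iwahori subgroup and uses the Fourier transform to turn a submodule into an ideal of holomorphic functions on the open unit disk. It then constructs two elements of this ideal without a common zero, in three stages. The torus removes the zeros which are not torsion points. Lazard's theorem on principal divisors supplies an element with strictly increasing multiplicities at the torsion points. Finally these zeros are removed by an inductively constructed infinite series in the enveloping algebra, which must be shown to converge to a distribution.

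The irreducibility theorem was extended to $GL_2(L)$, for $L/\mathbb Q_p$ finite, by Kisin and Strauch [KS], and to reductive groups by Frommer [Fro] and by Orlik and Strauch [OS]. (For [KS] and [Fro] we rely on the accounts in [OS] and [SW].) The method of [Fro] and [OS] passes to noetherian Banach completions of the distribution algebra. For $GL_2(\mathbb Q_p)$ the shortest earlier route that we know combines [ST1] with [ST3], by which cyclic submodules of $M_\chi$ are closed. Only closed ideals then need to be examined. But this transfers the difficulty to the theorem that the noncommutative distribution algebra is Fréchet–Stein.

In this paper we give a short direct proof. The new observation is that *the Fourier transforms of a nonzero distribution $\lambda$ and of a generic translate $g\lambda$ already have no common zero*. The exponential and binomial series show that any single zero is displaced by suitable group elements arbitrarily close to $1$. Baire's theorem then provides one element which displaces all of them. The proof uses no Lie algebra action, no multiplicities of zeros, no existence theorem for divisors, and no Fréchet–Stein theory. It also gives more: $\lambda$ and $g\lambda$ generate the Iwahori module over the commutative algebra $D(\mathbb Z_p,K)$.

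From [ST1] we take the use of the Fourier transform, the aim of finding two functions without a common zero, and the distinction between torsion and nontorsion points. The counting argument applied there to the torus is a precursor of our use of Baire's theorem. Our last section condenses the arguments for [ST1] Prop. 5.8 and Thm. 6.1. No result proved in [ST1] is assumed. Beyond the construction of the induced representation we use four classical results: Amice's Fourier isomorphism and the theorems of Weierstrass, Baire, and Hahn–Banach.

## 1. Distributions on $\mathbb Z_p$

In this section we recall the Fourier transform and prove two standard facts about it. Let $C^{an}(\mathbb Z_p,K)$ be the space of locally analytic functions. Its continuous dual $D(\mathbb Z_p,K)$ is an algebra under convolution, whose unit is the Dirac distribution $\delta_0$.

Let $\overline K$ be the algebraic closure of $K$ in $\mathbb C_p$, and put $X:=\{z\in\overline K:|z|<1\}$. Choose radii $r_1<r_2<\ldots$ in $p^{\mathbb Q}$ tending to $1$. Let $\mathcal O_n$ be the Banach algebra of series $\sum_i\alpha_iZ^i\in K[[Z]]$ with $|\alpha_i|r_n^i\to0$, with the norm $\|\sum_i\alpha_iZ^i\|_n:=\max_i|\alpha_i|r_n^i$. The ring of holomorphic functions on $X$ is
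$$\mathcal O(X):=\bigcap_n\mathcal O_n .$$
By the Weierstrass preparation theorem, every nonzero element of $\mathcal O_n$ is a unit times a polynomial in $K[Z]$ whose roots all satisfy $|z|\le r_n$. Hence *a nonzero element of $\mathcal O(X)$ has at most countably many zeros*.

Each $z\in X$ defines a locally analytic character
$$\kappa_z(x):=(1+z)^x$$
of $\mathbb Z_p$ with values in the finite extension $K(z)$. For $x$ close to $0$ it equals $\exp(x\log(1+z))$. We view $\kappa_z$ as an element of $C^{an}(\mathbb Z_p,K)\otimes_KK(z)$, and we extend all distributions and operators $K(z)$-linearly to this space.

**Theorem 1.1:** (Amice)

*The map $\lambda\mapsto F_\lambda:=\sum_{i\ge0}\lambda\big(\binom xi\big)Z^i$ is an isomorphism of $K$-algebras $D(\mathbb Z_p,K)\to\mathcal O(X)$, and $F_\lambda(z)=\lambda(\kappa_z)$ for all $z\in X$.*

Proof: See [Am2] 1.3 and 2.3.4, or the exposition in [Sch].

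The character $\kappa_z$ is analytic on the cosets of some subgroup $p^m\mathbb Z_p$, and the functions $x^i\kappa_z$ form a bounded sequence in the Banach space of all such functions. By continuity, every distribution $\lambda$ therefore satisfies
$$\lambda\Big(\kappa_z\cdot\sum_{i\ge0}\alpha_ix^i\Big)=\sum_{i\ge0}\alpha_i\,\lambda(x^i\kappa_z)\qquad\text{whenever }\alpha_i\to0\text{ in }K(z).\tag{1}$$

**Lemma 1.2:**

*If $\lambda\ne0$ and $z\in X$, then $\lambda(x^i\kappa_z)\ne0$ for some $i\ge0$.*

Proof: (Compare [ST2] Prop. 1.4.) For $s\in p^2\mathbb Z_p$, formula (1) gives
$$F_\lambda\big((1+z)\exp(s)-1\big)=\lambda\big(\kappa_z\cdot\exp(sx)\big)=\sum_{i\ge0}\frac{s^i}{i!}\,\lambda(x^i\kappa_z).$$
If all $\lambda(x^i\kappa_z)$ vanished, the nonzero function $F_\lambda$ would have uncountably many zeros. $\square$

The next fact is classical (compare [Laz]). We prove it by the usual Mittag-Leffler argument.

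**Lemma 1.3:**

*If two nonzero functions $F,H\in\mathcal O(X)$ have no common zero in $X$, then $aF+bH=1$ for some $a,b\in\mathcal O(X)$.*

Proof: In each $\mathcal O_n$ the functions $F$ and $H$ are, up to units, coprime polynomials. So the equation has a solution in each $\mathcal O_n$.

Suppose that a solution $(a_n,b_n)$ in $\mathcal O_n$ has been chosen, and let $(a',b')$ be any solution in $\mathcal O_{n+1}$. With $e:=a_nb'-a'b_n\in\mathcal O_n$, the two equations give
$$a_n=a'+eH,\qquad b_n=b'-eF .$$
For any polynomial $q$, the pair $(a_{n+1},b_{n+1}):=(a'+qH,\;b'-qF)$ is a solution in $\mathcal O_{n+1}$. Taking for $q$ a sufficiently long truncation of $e$, we achieve
$$\|a_{n+1}-a_n\|_n\le2^{-n},\qquad\|b_{n+1}-b_n\|_n\le2^{-n}.$$
The norms increase with $n$, so the resulting sequences converge in every $\mathcal O_m$. Their limits form a solution in $\mathcal O(X)$. $\square$

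## 2. Translates under the Iwahori subgroup

In this section we prove the statement about generic translates. Put $G:=GL_2(\mathbb Q_p)$ and $G_0:=GL_2(\mathbb Z_p)$. Let $P\subseteq G$ be the group of lower triangular matrices and $T$ the diagonal torus. Given a locally analytic character $\chi:T\to K^\times$, the number $c=c(\chi)\in K$ is determined by
$$\chi\begin{pmatrix}t^{-1}&0\\0&t\end{pmatrix}=\exp(c\log t)\qquad\text{for }t\text{ close to }1 .$$
We inflate $\chi$ to $P$ and form
$$V:=\mathrm{Ind}_P^G(\chi)=\{f\in C^{an}(G,K): f(gq)=\chi(q)^{-1}f(g)\ \text{ for }g\in G,\ q\in P\}.$$
This is a locally analytic representation under left translation ([Fea] 4.1.5). On its continuous dual $M_\chi$, elements $g\in G$ and distributions $\mu\in D(G,K)$ act by
$$(g\lambda)(f)=\lambda(g^{-1}f),\qquad(\mu*\lambda)(f)=\mu\big(g\mapsto\lambda(g^{-1}f)\big).\tag{2}$$
These are the conventions of [ST1].

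We use the matrices
$$n(x):=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad h_t:=\begin{pmatrix}1+t&0\\0&1\end{pmatrix},\qquad u_t:=\begin{pmatrix}1&0\\t&1\end{pmatrix}.$$
Identify $G/P$ with $\mathbb P^1(\mathbb Q_p)$ so that $n(x)P$ is the point $x$ and $G$ acts by fractional linear transformations. Let $B\subseteq G_0$ be the Iwahori subgroup of matrices which are upper triangular modulo $p$. It preserves the compact open set $\mathbb Z_p$ and its complement. Decomposing functions according to these two sets gives $B$-invariant decompositions
$$V=V_0\oplus V_\infty,\qquad M_\chi=M_0\oplus M_\infty ,$$
where $M_0$ and $M_\infty$ are the duals of $V_0$ and $V_\infty$. By (2) they are $D(B,K)$-submodules.

The map $(x,q)\mapsto n(x)q$ is a locally analytic isomorphism from $\mathbb Z_p\times P$ onto the preimage of $\mathbb Z_p$ in $G$. Writing $f(x)$ for $f(n(x))$, we thus identify
$$V_0=C^{an}(\mathbb Z_p,K),\qquad M_0=D(\mathbb Z_p,K)$$
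(compare [Fea] 4.3.1). Since $(n(y)^{-1}f)(x)=f(x+y)$, the subalgebra $D(n(\mathbb Z_p),K)\cong D(\mathbb Z_p,K)$ of $D(B,K)$ acts on $M_0$ by convolution. Moreover,
$$h_t\,n(x)=n(x+tx)\,h_t,\qquad u_t\,n(x)=n\Big(\frac x{1+tx}\Big)\begin{pmatrix}(1+tx)^{-1}&0\\t&1+tx\end{pmatrix}.$$
For $f\in V_0$ and all sufficiently small $t\in p\mathbb Z_p$ this yields
$$(h_t^{-1}f)(x)=\chi(h_t)^{-1}f(x+tx),\qquad(u_t^{-1}f)(x)=(1+tx)^{-c}f\Big(\frac x{1+tx}\Big).\tag{3}$$

**Lemma 2.1:**

*Assume $c\notin-\mathbb N_0$. Let $0\ne\lambda\in M_0$ and $z\in X$. Then every neighbourhood of $1$ in $B$ contains an element $g$ with $F_{g\lambda}(z)\ne0$.*

Proof: We have $F_{g\lambda}(z)=\lambda(g^{-1}\kappa_z)$. Put $\ell:=\log(1+z)$, and let $t\in p\mathbb Z_p$ be small.

If $\ell\ne0$, we use $\kappa_z(x+tx)=\kappa_z(x)\exp(\ell tx)$. By (1) and (3),
$$\chi(h_t)\,F_{h_t\lambda}(z)=\sum_{i\ge0}\frac{\ell^i}{i!}\,\lambda(x^i\kappa_z)\,t^i .$$

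If $\ell=0$, then $\kappa_z$ is trivial on $t\mathbb Z_p$. As $x/(1+tx)\equiv x \bmod t\mathbb Z_p$, formula (3) reads $u_t^{-1}\kappa_z=(1+tx)^{-c}\kappa_z$. By (1),
$$F_{u_t\lambda}(z)=\sum_{i\ge0}\binom{-c}{i}\,\lambda(x^i\kappa_z)\,t^i .$$

The factors $\ell^i/i!$ and $\binom{-c}i$ grow at most geometrically, so (1) does apply for small $t$. None of these factors vanishes, in the first case because $\ell\ne0$ and in the second because $c\notin-\mathbb N_0$. By Lemma 1.2 the right hand side is therefore, in either case, a nonzero convergent power series in $t$. Such a series has a nonzero value at every sufficiently small $t\ne0$. $\square$

**Proposition 2.2:**

*Assume $c\notin-\mathbb N_0$, and let $0\ne\lambda\in M_0$. Then for all $g$ in a dense subset of $B$ we have*
$$M_0=D(\mathbb Z_p,K)*\lambda+D(\mathbb Z_p,K)*(g\lambda).$$
*In particular, $M_0$ is an algebraically simple $D(B,K)$-module.*

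Proof: For $z\in X$ put
$$U_z:=\{g\in B:F_{g\lambda}(z)\ne0\}.$$
This set is open because $g\mapsto\lambda(g^{-1}\kappa_z)$ is continuous. It is also dense. Indeed, for any $g_0\in B$, Lemma 2.1 applied to $g_0\lambda$ gives elements $g$ arbitrarily close to $1$ with $gg_0\in U_z$.

The group $B$ is compact, and $F_\lambda$ has at most countably many zeros. By Baire's theorem the intersection of the sets $U_z$ over these zeros is dense in $B$. For $g$ in this intersection, $F_\lambda$ and $F_{g\lambda}$ have no common zero. By Lemma 1.3 and Theorem 1.1, the distributions $\lambda$ and $g\lambda$ generate the unit ideal of $D(\mathbb Z_p,K)$. $\square$

## 3. The principal series

In this section we pass from $M_0$ to the whole module $M_\chi$.

**Theorem 3.1:** (Schneider–Teitelbaum)

*Suppose that $c(\chi)\notin-\mathbb N_0$. Then the only $D(G_0,K)$-submodules of $M_\chi$, closed or not, are $0$ and $M_\chi$. Consequently $\mathrm{Ind}_P^G(\chi)$ is topologically irreducible under $G_0$, and hence under $G$.*

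Proof: The element $w:=\begin{pmatrix}0&-1\\1&0\end{pmatrix}\in G_0$ acts by $x\mapsto-1/x$ and carries the complement of $\mathbb Z_p$ into $\mathbb Z_p$. Hence
$$wM_\infty\subseteq M_0 .\tag{4}$$
Let $N\subseteq M_\chi$ be a nonzero submodule. It suffices to show that $N\cap M_0\ne0$. For then $N$ contains $M_0$ by Proposition 2.2, and it contains $M_\infty\subseteq w^{-1}M_0$ by (4).

Suppose that $N\cap M_0=0$. By (4) we also have $N\cap M_\infty=0$. The $D(B,K)$-linear projection $N\to M_0$ is therefore nonzero, and by Proposition 2.2 it is surjective. So $\delta_0+\nu\in N$ for some $\nu\in M_\infty$.

The linear form $w\delta_0$ is $f\mapsto f(w)$. It is fixed by $n(1)$, because $n(1)w=wu_{-1}$ and $\chi(u_{-1})=1$. Since $w\nu\in M_0$, we obtain
$$(n(1)-1)\,w\nu=(n(1)-1)\,w(\delta_0+\nu)\in N\cap M_0=0 .$$
Under the Fourier transform, $n(1)-1$ acts on $M_0$ as multiplication by $Z$, which is injective. Thus $\nu=0$ and $\delta_0\in N\cap M_0$, a contradiction. This proves that $M_\chi$ is simple.

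Finally, let $W\subsetneq V$ be a closed $G_0$-invariant subspace. Its annihilator in $M_\chi$ is a $D(G_0,K)$-submodule by (2), and it is nonzero by the Hahn–Banach theorem. It is therefore all of $M_\chi$. A second application of Hahn–Banach gives $W=0$. $\square$

**Remark:**

Proposition 2.2 also contains both simplicity theorems of [ST1] for the Iwahori subgroup, namely Thm. 5.4 and Thm. 5.6.i. The matrix $\begin{pmatrix}0&1\\p&0\end{pmatrix}$ normalizes $B$ and exchanges $\mathbb Z_p$ with its complement, so $M_\infty$ is simple together with $M_0$. The Iwahori subgroup used in [ST1] is $wBw^{-1}$, and the modules denoted there by $M^-_{w\chi}$ and $M^+_\chi$ are $wM_0$ and $wM_\infty$. The two theorems follow, since $c(w\chi)=-c(\chi)$ and every locally analytic character of $T\cap G_0$ extends to $T$.
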